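\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\td}{\tilde d_q}
\newcommand{\dd}{\mathrm d}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title{A one-step proof of the spectral gap for infinite-dimensional
Metropolis--Hastings with non-Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

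\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hosseini and Johndrow that
Metropolis--Hastings algorithms with random coefficient autoregressive proposals
on a Banach space have a spectral gap in a weighted transport semimetric. We
write down an equivalent cost, the minimum of two explicit functions, and check
that it contracts in one step. The proof uses neither small sets nor any form of
Harris' theorem. It needs fewer hypotheses than the original and covers all
values of the parameters of the semimetric.
\end{abstract}

\section{Introduction}\label{sec:intro}

This article gives an elementary proof of the main theorem of Hosseini and
Johndrow \cite{HJ}, a dimension-independent spectral gap for a family of
Metropolis--Hastings (MH) samplers used in Bayesian inverse problems.

Throughout, $(\cH,\|\cdot\|)$ is a separable Banach space and $P(\cH)$ is its set
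of Borel probability measures. A prior $\mu\in P(\cH)$ and a potential
$\Psi:\cH\to\mathbb R$ determine the target measure
\begin{equation}\label{eq:target}
  Z^{-1}e^{-\Psi(u)}\mu(\dd u),\qquad Z=\mu(e^{-\Psi}).
\end{equation}

\subsection{The RCAR algorithm}

The random coefficient autoregressive (RCAR) algorithm \cite{Hos,HJ} is built
from a Markov kernel $\cK$ on $\cH$ and an innovation measure
$\lambda\in P(\cH)$. At the state $u$ it draws $\zeta_u\sim\cK(u,\cdot)$ and
$\xi\sim\lambda$ independently and proposes $u^*=\zeta_u+\xi$. It moves to $u^*$
with probability
\[
  \alpha(u,u^*)=1\wedge\exp\big(\Psi(u)-\Psi(u^*)\big)
\]
and otherwise stays at $u$. We write $\cQ(u,\cdot)$ for the law of $u^*$ and
$\cP$ for the transition kernel of the chain. Taking $\zeta_u=\beta u$ and a
suitable Gaussian $\lambda$ gives the preconditioned Crank--Nicolson (pCN)
algorithm.

\subsection{Overview of main results}\label{sec:overview}

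Suppose that the local Lipschitz constant of $\Psi$ grows at most like $\|u\|^q$,
and let $V\ge0$ grow like $\|u\|^p$. For $\theta,\omega,\eta>0$ the semimetrics
of \cite{HJ} are
\begin{equation}\label{eq:dq}
\begin{aligned}
  d_q(u,v)&=1\wedge\omega^{-1}(1+\eta\|u\|+\eta\|v\|)^q\|u-v\|,\\
  \td(u,v)&=\big[d_q(u,v)\,(2+\theta V(u)+\theta V(v))\big]^{1/2}.
\end{aligned}
\end{equation}
They extend to $P(\cH)$ by minimizing over couplings.

\begin{mainresult}
Let $\Psi$ and $\cK$ satisfy the assumptions of
Subsection~\ref{sec:assumptions}, and let $\lambda$ have a moment of degree
$s=(p+q)/2$. Then there are $C<\infty$ and $\gamma\in(0,1)$ with
\begin{equation}\label{eq:gap}
  \td(\cP^n\nu_1,\cP^n\nu_2)\le C\gamma^n\,\td(\nu_1,\nu_2)
  \qquad\text{for all } n\ge0,\ \nu_1,\nu_2\in P(\cH).
\end{equation}
Moreover $\cP$ has exactly one invariant probability measure, and it is
\eqref{eq:target} if $\cQ$ is $\mu$-reversible.
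\end{mainresult}

This contains Main Result~1 of \cite{HJ} and its detailed form, Theorem~2 there.
(We use the numbering of the arXiv version.) The proof in \cite{HJ} has five
parts: a Lyapunov estimate, a contraction estimate for nearby points carried out
in two regions, a many-step coupling argument showing that level sets are small,
the weak Harris theorem of \cite{HMS}, and a proof of the Feller property.

Our proof looks at one step of the coupled chains. It uses the functions
\begin{equation}\label{eq:WD}
  W(u,v)=1+\|u\|^{p/2}+\|v\|^{p/2},\qquad
  D(u,v)=\begin{cases}\|u-v\|^{1/2}(N+M\|u\|^s),&\|u-v\|\le R,\\
  +\infty,&\|u-v\|>R,\end{cases}
\end{equation}
and the cost
\begin{equation}\label{eq:F}
  F=\min\big\{D+\Lambda(1-e^{-D}),\ W+\Lambda\big\},
\end{equation}
where $R,M,N,\Lambda$ are positive constants, chosen in this order. The cost $F$
is comparable to $\td$. A single drift estimate, used with two exponents, controls
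both $W$ and $D$. Where the first entry of \eqref{eq:F} is the smaller, a tangent
line inequality shows that $F$ contracts. The second entry is the smaller only
far from the origin, where $W$ contracts. This gives \eqref{eq:gap}, whose case
$n=1$ also yields the Feller property.

\subsection{Relevant literature}

The closest work is \cite{HJ}, which contains the only earlier proof of the
theorem that we know. It extends the analysis of pCN by Hairer, Stuart and
Vollmer \cite{HSV}. We keep the coupling of these two papers, and also their way
of obtaining a drift from an event on which the proposal moves inward and is
accepted. Durmus, Fort and Moulines \cite{DFM} use the same coupling for pCN. The
recent analysis of multiproposal pCN in \cite{CGMS} again goes through the weak
Harris theorem. Kim and Rao \cite{KR} prove an $L^2$ gap for pCN, which is a
different conclusion from \eqref{eq:gap}.

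Tuning an equivalent distance until one step contracts is the method of Hairer
and Mattingly \cite{HM}. Eberle, Guillin and Zimmer \cite{EGZ} and Eberle and
Majka \cite{EM} combine concave functions of the distance with Lyapunov
functions, and \cite{EGZ} thereby avoids small sets for diffusions. Up to scaling,
the profile $t+\Lambda(1-e^{-t})$ is that of Huang, Majka and Wang \cite{HMW}.
Weighting a distance by a drift function appears in \cite{Ste,HSV}. Splitting a
coupling into a contracting part and a remainder of small mass is familiar from
iterated function systems \cite{KS}.

In \cite{EGZ,EM,HMW} the distance and the Lyapunov function are added or
multiplied. The additive costs contain a total variation part, so they require
the chains to meet exactly, which generally fails in infinite dimensions. The
general theorems for product costs \cite{HMS,QH,DG} assume a cost that already
contracts locally, and verifying their hypotheses is the main work for RCAR. What
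we add is the minimum \eqref{eq:F}, with the same $\Lambda$ in both entries, and
the inequality of Lemma~\ref{lem:key} that makes it contract.

\subsection{An illustrative example}

The role of the exponential in \eqref{eq:F} is easiest to see for pCN with a
bounded $L$-Lipschitz potential. Start two chains at distance $r$, drive them with
the same random numbers, and let $r'$ be their distance after one step. With
probability at least some $\delta>0$ both accept, and then $r'=\beta r$. If both
reject then $r'=r$. They disagree with probability at most $2Lr$, and in that case
we use only $e^{-ar'}\ge0$. For every $a>0$ this gives
\[
  \E\,e^{-ar'}\ge e^{-ar}\big[1-2Lr+\delta a(1-\beta)r\big].
\]
The loss and the gain carry the same factor $re^{-ar}$. Hence one large $a$ makes
the cost $1-e^{-ar}$ decrease in mean at every distance $r>0$, and there is no
need for separate arguments at short and at moderate distances.

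\subsection{Outline of the article}

Section~\ref{sec:prelim} lists the standard facts we use.
Section~\ref{sec:convergence} states the assumptions and the convergence results,
and Appendix~\ref{app:convergence} proves them in full.
Section~\ref{sec:perturbation} and Appendix~\ref{app:perturbation} derive the
error estimates of \cite{HJ} as a consequence. They are not needed for the Main
Result.

\section{Preliminaries}\label{sec:prelim}

\subsection{Results on transport costs}

For a lower semicontinuous $\rho:\cH\times\cH\to[0,\infty)$, not necessarily
symmetric, let $\rho(\nu_1,\nu_2)$ be the infimum of $\int\rho\,\dd\pi$ over the
couplings $\pi$ of $\nu_1$ and $\nu_2$. We quote two textbook facts. First,
transport costs are convex \cite[Thm.~4.8]{Vil}: for Markov kernels $\cP_1,\cP_2$
and any coupling $\pi$ of $\nu_1$ and $\nu_2$,
\begin{equation}\label{eq:convex}
  \rho(\cP_1\nu_1,\cP_2\nu_2)\le
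  \int\rho(\cP_1\delta_u,\cP_2\delta_v)\,\pi(\dd u,\dd v).
\end{equation}
Second, $\bar d(u,v)=1\wedge\|u-v\|$ induces a complete metric on $P(\cH)$ that
metrizes weak convergence \cite[Thms.~6.9 and 6.18]{Vil}.

\subsection{Notation}

We write $g\lesssim h$ if $g\le Ch$ for a constant $C$ independent of the points
of $\cH$ involved, and $g\asymp h$ if also $h\lesssim g$. The measure $\lambda$
has a moment of degree $t$ if $\lambda(\|\cdot\|^t)<\infty$. The law after one
step from the initial law $\nu_1$ is $\cP\nu_1$.

\section{Convergence theory for RCAR}\label{sec:convergence}

\subsection{Assumptions on the potential and the kernel}\label{sec:assumptions}

\begin{assumption}\label{as:Psi}
The potential $\Psi$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For all $\tilde\beta,\tilde b\in(0,1)$ there are $R_0,M_0>0$ such that
  $\exp(\Psi(u)-\Psi(v))\ge M_0$ whenever $\|u\|>R_0$ and
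  $\|v-\tilde\beta u\|\le\tilde b(1-\tilde\beta)\|u\|$.
\item There are $L>0$ and $q\ge0$ such that
  $|\Psi(u)-\Psi(v)|\le L(1\vee\|u\|\vee\|v\|)^q\|u-v\|$ for all $u,v$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:K}
The kernel $\cK$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $u$, a draw $\zeta_u\sim\cK(u,\cdot)$ satisfies
  $\|\zeta_u\|\le\|u\|$ almost surely.
\item There is $\beta\in(0,1)$ such that, for all $u,v$, some coupling
  $(\zeta_u,\zeta_v)$ of $\cK(u,\cdot)$ and $\cK(v,\cdot)$ satisfies
  $\|\zeta_u-\zeta_v\|\le\|u-v\|$ almost surely and
  $\E\|\zeta_u-\zeta_v\|\le\beta\|u-v\|$.
\end{enumerate}
\end{assumption}

These are Assumptions 1(c,d) and 2(a,c) of \cite{HJ}, with the strict almost sure
inequalities relaxed so that they make sense at $u=0$ and at $u=v$. Assumptions
1(a,b) and 2(b) of \cite{HJ} are not needed.

\subsection{Statement of main results}

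In all statements below, Assumptions~\ref{as:Psi} and~\ref{as:K} hold, $p>0$ is a
real number, and $\lambda$ has a moment of degree $s=(p+q)/2$. The function
$V:\cH\to[0,\infty)$ is continuous and satisfies $1+V\asymp1+\|\cdot\|^p$.

\begin{proposition}\label{prop:onestep}
There are $R,M,N,\Lambda>0$ and $\gamma\in(0,1)$ such that the cost \eqref{eq:F}
satisfies $F(\cP\delta_u,\cP\delta_v)\le\gamma F(u,v)$ for all $u,v\in\cH$.
\end{proposition}

\begin{theorem}\label{thm:gap}
For all $\theta,\omega,\eta>0$ there is $C<\infty$ such that \eqref{eq:gap} holds
with the $\gamma$ of Proposition~\ref{prop:onestep}. In particular, for all large
$n$,
\[
  \td(\cP^n\nu_1,\cP^n\nu_2)\le\tfrac12\,\td(\nu_1,\nu_2)
  \qquad\text{for all }\nu_1,\nu_2\in P(\cH).
\]
\end{theorem}

\begin{theorem}\label{thm:invariant}
The kernel $\cP$ is Feller and has exactly one invariant probability measure
$\nu$. The function $\td(\cdot,0)$ is $\nu$-integrable. If $\cQ$ is
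$\mu$-reversible, then $\nu$ is the target \eqref{eq:target}.
\end{theorem}

\begin{remark}
Theorem~2 of \cite{HJ} takes an integer $p\ge1\vee q$, a polynomial
$V=\sum_{j\le p}a_j\|\cdot\|^j$ with $a_j\ge0$ and $a_p>0$, and a measure
$\lambda$ with a moment of degree $p$. It gives a contraction for some
$\theta,\omega,\eta$ and $n$. In that setting $s\le p$, so Theorem~\ref{thm:gap}
applies. Main Result~1 of \cite{HJ} is the case $V=\|\cdot\|^q$ of
Theorems~\ref{thm:gap} and~\ref{thm:invariant}. The Lyapunov bound of
\cite[Thm.~1]{HJ} is contained in \eqref{eq:lyap} below.
\end{remark}

\section{Perturbation theory}\label{sec:perturbation}

The error estimates in Main Result~2 of \cite{HJ} follow from the spectral gap.
We include them to show that they persist under the present hypotheses. Their
derivation is that of \cite{HJ}, which builds on \cite{JM,GM}, and we claim no new
idea in it. For a map $\varphi$ from $\cH$ to a separable Hilbert space $\cX$, put
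$\Lip(\varphi)=\sup_{u\ne v}\|\varphi(u)-\varphi(v)\|_\cX/\td(u,v)$.

\begin{theorem}\label{thm:perturb}
In the setting of Theorem~\ref{thm:gap}, let $\kappa\in(0,1)$ and $K<\infty$, and
let $\cP_\veps$ be a Markov kernel such that, for all $u$,
\[
  \cP_\veps V(u)\le\kappa V(u)+K,\qquad
  \td(\cP\delta_u,\cP_\veps\delta_u)\le\psi(\veps)\big(1+\sqrt{V(u)}\big).
\]
The following hold with a constant $C_1$ depending only on $\cP,\td,\kappa,K$.
\begin{enumerate}[label=(\alph*)]
\item Every invariant probability measure $\nu_\veps$ of $\cP_\veps$ satisfies
  $\td(\nu,\nu_\veps)\le C_1\psi(\veps)\big(1+\nu_\veps(\sqrt V)\big)$.
\item If $(U_k)$ is the $\cP_\veps$-chain with $U_0=u_0$ and
  $\Lip(\varphi)<\infty$, then for all $n\ge1$
  \[
    \E\Big\|\frac1n\sum_{k=0}^{n-1}\varphi(U_k)-\nu(\varphi)\Big\|_\cX
    \le C_1\Lip(\varphi)\big(1+\sqrt{V(u_0)}\big)
    \Big(\psi(\veps)+\frac1{\sqrt n}\Big).
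  \]
\end{enumerate}
\end{theorem}

\section{Conclusion}

The spectral gap of RCAR follows from a one-step inequality for the explicit cost
\eqref{eq:F}. The kernel is never required to contract $d_q$ itself. Contraction
of the proposals toward each other is used only on a bounded set, and outside that
set the weight supplies the whole gain. The rate depends only on $p$, the constants
in Assumptions~\ref{as:Psi} and~\ref{as:K}, and a bound on
$\lambda(\|\cdot\|^s)$, so the dimension does not enter. As in \cite{HJ}, the rate
is not meant to be numerically sharp.

\begin{thebibliography}{99}\small

\bibitem{CGMS} G.~Carigi, N.~E. Glatt-Holtz, C.~F. Mondaini and G.~Senn. On the
mixing properties of some preconditioned multiproposal Markov chain Monte Carlo
algorithms. arXiv:2607.04466.

\bibitem{DG} P.~Del Moral and M.~Gerber. On the Kantorovich contraction of Markov
semigroups. arXiv:2511.08111.

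\bibitem{DFM} A.~Durmus, G.~Fort and E.~Moulines. Subgeometric rates of
convergence in Wasserstein distance for Markov chains. arXiv:1402.4577.

\bibitem{EGZ} A.~Eberle, A.~Guillin and R.~Zimmer. Quantitative Harris-type
theorems for diffusions and McKean--Vlasov processes. \emph{Trans. Amer. Math.
Soc.} 371 (2019), 7135--7173.

\bibitem{EM} A.~Eberle and M.~B. Majka. Quantitative contraction rates for Markov
chains on general state spaces. \emph{Electron. J. Probab.} 24 (2019), no.~26.

\bibitem{GM} P.~W. Glynn and S.~P. Meyn. A Liapounov bound for solutions of the
Poisson equation. \emph{Ann. Probab.} 24 (1996), 916--931.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic
theorem for Markov chains. arXiv:0810.2777.

\bibitem{HMS} M.~Hairer, J.~C. Mattingly and M.~Scheutzow. Asymptotic coupling and
a general form of Harris' theorem with applications to stochastic delay equations.
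\emph{Probab. Theory Related Fields} 149 (2011), 223--259.

\bibitem{HSV} M.~Hairer, A.~M. Stuart and S.~J. Vollmer. Spectral gaps for a
Metropolis--Hastings algorithm in infinite dimensions. \emph{Ann. Appl. Probab.}
24 (2014), 2455--2490.

\bibitem{Hos} B.~Hosseini. Two Metropolis--Hastings algorithms for posterior
measures with non-Gaussian priors in infinite dimensions. \emph{SIAM/ASA J.
Uncertain. Quantif.} 7 (2019), 1185--1223.

\bibitem{HJ} B.~Hosseini and J.~E. Johndrow. Spectral gaps and error estimates for
infinite-dimensional Metropolis--Hastings with non-Gaussian priors. \emph{Ann.
Appl. Probab.} 33 (2023), 1827--1873. arXiv:1810.00297.

\bibitem{HMW} L.-J. Huang, M.~B. Majka and J.~Wang. Strict Kantorovich
contractions for Markov chains and Euler schemes with general noise.
arXiv:2109.00694.

\bibitem{JM} J.~E. Johndrow and J.~C. Mattingly. Error bounds for approximations
of Markov chains used in Bayesian sampling. arXiv:1711.05382.

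\bibitem{KS} R.~Kapica and M.~\'Sl\k{e}czka. Random iteration with place dependent
probabilities. arXiv:1107.0707.

\bibitem{KR} M.~Kim and V.~Rao. Spectral gap inheritance for Metropolis--Hastings
with reversible proposals. arXiv:2611.02381.

\bibitem{QH} Q.~Qin and J.~P. Hobert. Geometric convergence bounds for Markov
chains in Wasserstein distance based on generalized drift and contraction
conditions. arXiv:1902.02964.

\bibitem{Ste} D.~Steinsaltz. Locally contractive iterated function systems.
\emph{Ann. Probab.} 27 (1999), 1952--1979.

\bibitem{Vil} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\appendix

\section{Proof of the convergence results}\label{app:convergence}

\subsection{The coupling and a drift estimate}

We first restate the tail condition in the form in which it is used.

\begin{lemma}\label{lem:accept}
For all $b\in[0,1)$ and $m\ge0$ we have
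$\inf\{\alpha(x,y):\|y\|\le b\|x\|+m\}>0$.
\end{lemma}

\begin{proof}
Take $\tilde\beta$ near $0$ and $\tilde b$ near $1$ so that
$b+\tilde\beta<\tilde b(1-\tilde\beta)$. For large $\|x\|$,
\[
  \|y-\tilde\beta x\|\le(b+\tilde\beta)\|x\|+m\le\tilde b(1-\tilde\beta)\|x\|,
\]
and Assumption~\ref{as:Psi}(a) applies. The remaining $x$ and $y$ lie in a bounded
set, on which $\Psi$ is bounded by Assumption~\ref{as:Psi}(b).
\end{proof}

Fix $u,v\in\cH$ and put $r=\|u-v\|$. Independently draw $(\zeta_u,\zeta_v)$ as in
Assumption~\ref{as:K}(b), an innovation $\xi\sim\lambda$, and $\varsigma$ uniform
on $[0,1]$. The proposals are $u^*=\zeta_u+\xi$ and $v^*=\zeta_v+\xi$, so
$\|u^*-v^*\|\le r$. Let $u'=u^*$ if $\varsigma\le\alpha(u,u^*)$ and $u'=u$
otherwise, and define $v'$ in the same way. Then $(u',v')$ couples $\cP\delta_u$
and $\cP\delta_v$. For a function $g$ of two points, $g$ stands for $g(u,v)$ and
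$g'$ for $g(u',v')$.

Let $A$ be the event that both chains accept and $B$ the event that exactly one
does. Given $(\zeta_u,\zeta_v,\xi)$, their probabilities are
$\alpha(u,u^*)\wedge\alpha(v,v^*)$ and $|\alpha(u,u^*)-\alpha(v,v^*)|$.

Fix $b\in(\beta,1)$ and $m$ with $\PP(\|\xi\|\le m)\ge1/2$. Since $\zeta_0=0$,
Assumption~\ref{as:K}(b) for the pair $(u,0)$ gives $\E\|\zeta_u\|\le\beta\|u\|$.
By Markov's inequality, each of the events
\[
  E_1=\{\|\zeta_u\|\le b\|u\|,\ \|\xi\|\le m\},\qquad
  E_2=\{\|\zeta_u-\zeta_v\|\le br,\ \|\xi\|\le m\}
\]
therefore has probability at least $(1-\beta/b)/2$.

\begin{lemma}\label{lem:drift}
Let $R\ge0$, and let $\lambda$ have a moment of degree $t>0$. There are
$c\in(0,1)$ and $K\in[0,\infty)$ such that
\[
  \E\big[(\|u^*\|^t-\|u\|^t)\one_A\big]\le K-c\|u\|^t
  \qquad\text{whenever } r\le R.
\]
\end{lemma}

\begin{proof}
On $E_1$ we have $\|u^*\|\le b\|u\|+m$ and $\|v^*\|\le\|u^*\|+R\le b\|v\|+m+2R$.
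By Lemma~\ref{lem:accept}, $\PP(A\cap E_1)\ge\delta$ for some $\delta>0$
independent of $u,v$. Put $c=\delta(1-b^t)/2$ and choose $C$ so that
$(x+y)^t\le(1+c)x^t+Cy^t$ for all $x,y\ge0$. Taking $x=\|\zeta_u\|\le\|u\|$ and
$y=\|\xi\|$ gives
\[
  \|u^*\|^t-\|u\|^t\le\big[c-(1-b^t)\one_{E_1}\big]\|u\|^t+C\|\xi\|^t .
\]
Multiply by $\one_A$ and take expectations. The claim follows with
$K=C\,\E\|\xi\|^t$.
\end{proof}

When $v=u$ the two chains coincide and $A$ is the event of acceptance. In that
case the lemma reads
\begin{equation}\label{eq:lyap}
  \cP\|\cdot\|^t\le(1-c)\|\cdot\|^t+K .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:onestep}}

Recall $W$ and $D$ from \eqref{eq:WD}. By \eqref{eq:lyap} with $t=p/2\le s$ we
have $\E[W'-W]\le2K+c-cW$. We may therefore fix $R>0$ and $c_1\in(0,1)$ such that
\begin{equation}\label{eq:far}
  \E[W'-W]\le-c_1W\qquad\text{whenever }\|u\|+\|v\|>R .
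\end{equation}
Next we choose $M$ and $N$ so that the decrease of $D$ when the chains agree pays
for the whole of $W'$ when they disagree.

\begin{lemma}\label{lem:key}
There are $M,N,c_2>0$ such that
\begin{equation}\label{eq:key}
  \E\big[(D'-D)\one_{B^c}+W'\one_B\big]\le-c_2D\qquad\text{whenever } r\le R .
\end{equation}
\end{lemma}

\begin{proof}
The variable $Y=1+R+\|u\|+\|\xi\|$ bounds $1$ and the norms of $u,v,u^*,v^*$, so
$W'\le3Y^{p/2}$. As $x\mapsto1\wedge e^x$ is $1$-Lipschitz,
Assumption~\ref{as:Psi}(b) gives
\[
  |\alpha(u,u^*)-\alpha(v,v^*)|\le1\wedge(2LY^qr)\le(2LY^qr)^{1/2}.
\]
Hence, for a constant $C$,
\[
  \E[W'\one_B]\le3\sqrt{2Lr}\;\E Y^s\le C\sqrt r\,(1+\|u\|^s).
\]
If both chains reject, then $D'=D$. If both accept, then their distance is at most
$r$, and at most $br$ on $E_2$, so
\[
  D'-D\le\sqrt r\,\big[M(\|u^*\|^s-\|u\|^s)-N(1-\sqrt b)\one_{E_2}\big].
\]
By Lemma~\ref{lem:drift} with $t=s$, the left side of \eqref{eq:key} is thus at
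most
\[
  \sqrt r\,\big[C(1+\|u\|^s)+M(K-c\|u\|^s)-N(1-\sqrt b)\,\PP(A\cap E_2)\big].
\]
Take $M=(C+2)/c$ and put $K_1=C+MK+1$. The last expression becomes
\[
  -\sqrt r\,(1+\|u\|^s)
  +\sqrt r\,\big[K_1-\|u\|^s-N(1-\sqrt b)\,\PP(A\cap E_2)\big].
\]
The bracket is nonpositive if $\|u\|^s\ge K_1$. If $\|u\|^s<K_1$, then on $E_2$
both proposals have norm at most $K_1^{1/s}+R+m$, and Lemma~\ref{lem:accept} gives
$\PP(A\cap E_2)\ge\delta_1$ for some $\delta_1>0$ independent of $u,v$ and $N$.
With $N=K_1/((1-\sqrt b)\delta_1)$ the bracket is again nonpositive. So
\eqref{eq:key} holds with $c_2=1/(M\vee N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onestep}]
Put
\[
  D_0=\sqrt R\,(N+MR^s),\qquad \Lambda=D_0e^{D_0},\qquad
  f(t)=t+\Lambda(1-e^{-t}).
\]
Then $F=f(D)\wedge(W+\Lambda)$, the function $f$ is increasing and concave, and
$f(D_0)=\Lambda$. Since $t\le f(t)\le(1+\Lambda)t$ and $W\ge1$,
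\begin{equation}\label{eq:compare}
  D\wedge W\le F\le(1+\Lambda)(D\wedge W).
\end{equation}

\emph{Case 1: $F=f(D)$.} Then $D$ is finite, so $r\le R$. Let
$a=1+\Lambda e^{-D}$ be the slope of $f$ at $D$. Using concavity in the first line
and $W'\ge1$ in the second,
\begin{align*}
  F'-F&\le f(D')-f(D)\le a(D'-D) &&\text{on } B^c,\\
  F'-F&\le W'+\Lambda-f(D)\le W'+\Lambda e^{-D}\le aW' &&\text{on } B.
\end{align*}
Lemma~\ref{lem:key} now gives $\E[F'-F]\le-ac_2D\le-c_2D$.

\emph{Case 2: $F=W+\Lambda<f(D)$.} Then $f(D)>\Lambda=f(D_0)$, so $D>D_0$, which
forces $\|u\|+\|v\|>R$. By \eqref{eq:far}, $\E[F'-F]\le\E[W'-W]\le-c_1W$.

In both cases \eqref{eq:compare} yields $\E F'\le\gamma F$ with
$\gamma=1-(c_1\wedge c_2)/(1+\Lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

The function $D$ is continuous on the closed set $\{r\le R\}$ and infinite off it,
so $F$ is lower semicontinuous. Proposition~\ref{prop:onestep} and
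\eqref{eq:convex} give $F(\cP\nu_1,\cP\nu_2)\le\gamma F(\nu_1,\nu_2)$, and hence
$F(\cP^n\nu_1,\cP^n\nu_2)\le\gamma^nF(\nu_1,\nu_2)$.

By \eqref{eq:compare} it remains to check that $\td\asymp D\wedge W$. The growth
of $V$ gives $\td\asymp\sqrt{d_q}\,W$. If $r>R$, then $d_q\asymp1$ and
$D\wedge W=W$. If $r\le R$, then $1+\|v\|\asymp1+\|u\|$, so
$W\asymp(1+\|u\|)^{p/2}$ and $d_q\asymp1\wedge r(1+\|u\|)^q$. Therefore
$\td\asymp W\wedge\sqrt r\,(1+\|u\|)^s\asymp W\wedge D$. \qed

\subsection{Proof of Theorem~\ref{thm:invariant}}

We have $\bar d\lesssim\td\lesssim W$, so Theorem~\ref{thm:gap} gives, with a new
constant $C$,
\[
  \bar d(\cP^n\delta_u,\cP^n\delta_v)\le C\gamma^n\td(u,v),\qquad
  \bar d(\cP^n\delta_0,\cP^{n+1}\delta_0)
  \le C\gamma^n\td(\delta_0,\cP\delta_0)<\infty .
\]
The first bound with $n=1$ shows that $\cP$ is Feller. By the second,
$\cP^n\delta_0$ is Cauchy and converges weakly to some $\nu$, which is invariant by
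the Feller property. By the first bound again, $\cP^n\delta_u\to\nu$ for every
$u$. If $\nu_1$ is invariant and $g$ is bounded and continuous, then
$\nu_1(g)=\nu_1(\cP^ng)\to\nu(g)$, so $\nu_1=\nu$. By \eqref{eq:lyap} the moments
of degree $p/2$ of $\cP^n\delta_0$ are at most $K/c$. This bound passes to the
weak limit, so $\td(\cdot,0)$ is $\nu$-integrable.

Finally, Lemma~\ref{lem:accept} with $y=0$ shows that $\Psi$ is bounded below, so
$0<Z<\infty$. If $\cQ$ is $\mu$-reversible, the measure
\[
  e^{-\Psi(u)}\alpha(u,v)\,\mu(\dd u)\cQ(u,\dd v)
  =\big(e^{-\Psi(u)}\wedge e^{-\Psi(v)}\big)\,\mu(\dd u)\cQ(u,\dd v)
\]
is symmetric in $(u,v)$, and rejections only add mass on the diagonal. Thus
\eqref{eq:target} is reversible for $\cP$, and it equals $\nu$ by uniqueness. \qed

\section{Proof of the perturbation results}\label{app:perturbation}

We first check the weak triangle inequality of \cite[Lem.~1]{HJ}: for some
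$G\ge1$,
\begin{equation}\label{eq:triangle}
  \td(u,v)\le G\big[\td(u,w)+\td(w,v)\big].
\end{equation}
Let $h(u)=(1+\|u\|)^{p/2}$. Then $\td(u,v)\lesssim h(u)+h(v)$, and the reverse
bound holds when $\|u-v\|>1$. It follows that $h(v)\lesssim h(w)+\td(w,v)$ for all
$v,w$. If $\|u-w\|>1$, then
\[
  \td(u,v)\lesssim h(u)+h(w)+\td(w,v)\lesssim\td(u,w)+\td(w,v).
\]
The case $\|w-v\|>1$ is symmetric. If both distances are at most $1$, then for
$x,y\in\{u,v,w\}$ we have
$\td(x,y)\asymp h(w)[1\wedge(1+\|w\|)^q\|x-y\|]^{1/2}$, which is a metric in
$(x,y)$. This proves \eqref{eq:triangle}. Gluing couplings extends it to measures.

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
Iterating the drift bound gives $\cP_\veps^kV\le\kappa^kV+K/(1-\kappa)$.

(a) By invariance,
$\nu_\veps(V\wedge j)\le\nu_\veps\big((\kappa^kV+K/(1-\kappa))\wedge j\big)$.
Letting $k\to\infty$ and then $j\to\infty$ shows that $\nu_\veps(V)<\infty$, so
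$\td(\nu,\nu_\veps)<\infty$. Fix $n$ with $GC\gamma^n\le1/2$, where $C$ is the
constant in \eqref{eq:gap}. By \eqref{eq:triangle} and \eqref{eq:gap},
\begin{align*}
  \td(\nu,\nu_\veps)
  &\le G\,\td(\cP^n\nu,\cP^n\nu_\veps)
     +G^n\sum_{k<n}\td(\cP^{k+1}\nu_\veps,\cP^k\nu_\veps)\\
  &\le\tfrac12\td(\nu,\nu_\veps)+nG^nC\,\td(\cP\nu_\veps,\cP_\veps\nu_\veps).
\end{align*}
The last distance is at most $\psi(\veps)(1+\nu_\veps(\sqrt V))$, by
\eqref{eq:convex} with the diagonal coupling.

(b) We may assume that $\Lip(\varphi)=1$ and $\nu(\varphi)=0$. Integrating against
couplings gives $\|\nu_1(g)-\nu_2(g)\|_\cX\le\Lip(g)\,\td(\nu_1,\nu_2)$ for
integrable $g$. So \eqref{eq:gap} implies, uniformly in $k$,
\[
  \Lip(\cP^k\varphi)\lesssim\gamma^k,\qquad
  \|\cP^k\varphi(u)\|_\cX\lesssim\gamma^k\td(\delta_u,\nu)
  \lesssim\gamma^k\big(1+\sqrt{V(u)}\big).
\]
Hence $\Theta=\sum_{k\ge0}\cP^k\varphi$ satisfies $\Lip(\Theta)\lesssim1$ and
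$\|\Theta\|_\cX\lesssim1+\sqrt V$, and dominated convergence gives
$\Theta-\cP\Theta=\varphi$. Therefore
\[
  \sum_{k<n}\varphi(U_k)=\big[\Theta(U_0)-\Theta(U_n)\big]
  +\sum_{k<n}\big[\Theta(U_{k+1})-\cP_\veps\Theta(U_k)\big]
  +\sum_{k<n}(\cP_\veps-\cP)\Theta(U_k).
\]
We have $\E V(U_k)\le V(u_0)+K/(1-\kappa)$. The terms of the first sum on the
right are martingale differences in a Hilbert space, so they are orthogonal in
$L^2$. The terms of the second have norm
$\lesssim\psi(\veps)(1+\sqrt{V(U_k)})$. The expected norms of the three parts are
thus at most a constant multiple of $1+\sqrt{V(u_0)}$ times $1$, $\sqrt n$ and
$n\psi(\veps)$ respectively. Dividing by $n$ completes the proof.
\end{proof}

\end{document}
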